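# The Exact Quantum State of an Annealed Disoriented Chiral Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squeezed state description of the disoriented chiral condensate (DCC) rests on a mean field factorization. We remove this factorization for the spatially averaged linear sigma model, cooled linearly through its transition. For any coupling, cooling rate, volume and finite set of modes, we find the joint distribution of all the emitted pions in closed form. The momentum shells are statistically independent, and each has a q-deformed squeezed distribution. Ordinary squeezing returns in a large volume, except in the softest modes. The charge does not fluctuate. The relative fluctuation of the multiplicity and the width of the neutral fraction both fall as the inverse logarithm of the volume.

## 1. Introduction

Hadronic matter that cools through the chiral transition may be left with its condensate pointing in an unusual direction. Such a DCC would decay into soft pions with large fluctuations of the neutral fraction $f$ (see [1] for a review). To predict the pion counts one needs the quantum state that the cooling produces.

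Amado and Kogan [2], following [3], obtained this state from the linear sigma model in two steps. First, $\phi^a\phi^a$ in the nonlinear term is replaced by its spatial average, as in [4]. Second, that average is treated as a given c-number function of time. Each mode is then a parametric oscillator and ends in a squeezed state. They left the self-consistency condition unsolved, and noted the large number fluctuations of the result. Later Hartree and large-$N$ studies solved the condition numerically [5], but the state remained Gaussian by assumption.

In this paper we keep the first step and remove the second. We do so for annealing [6] at a constant rate, which may be arbitrarily fast or slow. The result is Eq. (13).

Two other lines of work come closest to ours.

- The classical equations of the model form a multivariable Painlevé II system [7]. Sinitsyn has recently found their connection formulas for any number of modes [8]. He estimates particle production by fixing the initial actions and averaging over phases, which is a semiclassical prescription.
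- The driven Tavis–Cummings model, which conserves a particle number, has been solved quantum mechanically [9, 10]. Its semiclassical limit is known to lead to Painlevé II [11] and to the multivariable system [12].

We show that the second relation holds for the quantum transition probabilities themselves, with all modes included. For a single frequency the limiting distribution is already implicit in the formulas of [9, 10]. The new results are the joint distribution for the multimode sigma model, the proof that it is exact, and its consequences for the DCC.

Section 2 defines the model. Section 3 solves it. Section 4 compares the solution with squeezed states and with the classical formulas, and Section 5 treats the neutral fraction. Section 6 gives our conclusions. The asymptotic estimates are in Appendices A and B.

## 2. The Sigma Model without Mean Field Factorization

In a periodic box of volume $V$ we keep the homogeneous $\sigma$ mode and the real pion modes below a cutoff. The Hamiltonian is

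$$
H=\tfrac12P_\sigma^2+\tfrac12\sum_{\bf k}\left[\vec P_{\bf k}^{\,2}+(k^2+m_\pi^2)\vec\pi_{\bf k}^{\,2}\right]
+\frac{\lambda}{4V}\Big(\sigma^2+\sum_{\bf k}\vec\pi_{\bf k}^{\,2}-Vv^2(t)\Big)^2 ,
\tag{1}
$$

with $v^2(t)=ut$ and $u>0$. The spatial average of $\phi^a\phi^a$ is here an operator. Replacing it by its expectation value gives a mode equation of the kind used in [2]. We break chiral symmetry by a pion mass term, in place of the term linear in $\sigma$ used there.

Choose units in which $\lambda u=1$, and group modes of equal frequency into levels $\ell=0,\dots,L$. Level $\ell$ has coordinates $x_\ell\in\mathbb R^{D_\ell}$. Put $y_\ell=|x_\ell|^2$, $y=\sum y_\ell$ and $D=\sum D_\ell$. Up to a c-number,

$$
H(t)=-\tfrac12\Delta+\tfrac12\sum_\ell(\varepsilon_\ell-t)\,y_\ell+\frac g4\,y^2,
\qquad g=\frac1{uV},
\tag{2}
$$

where $0=\varepsilon_0<\varepsilon_1<\dots<\varepsilon_L$.

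For $m_\pi>0$, level 0 is the $\sigma$ and $D_0=1$. A shell containing $d_\ell$ momenta has $D_\ell=3d_\ell$ and $\varepsilon_\ell=k^2+m_\pi^2$. For $m_\pi=0$, the $k=0$ pions join level 0 and $D_0=4$. We shall solve (2) for arbitrary positive integers $D_\ell$.

The system starts in its ground state at $t\to-\infty$. Call this solution $\Psi(t)$. It is invariant under rotations within each level, and we work in that invariant subspace.

For any reference frequency $\varpi$, pairs of quanta are counted, created and destroyed by

$$
K^0_\ell=\tfrac14\Big(\varpi y_\ell-\frac{\Delta_\ell}{\varpi}\Big),\qquad
K^\pm_\ell=\tfrac14\Big(\varpi y_\ell+\frac{\Delta_\ell}{\varpi}\Big)\mp\tfrac12B_\ell,
\tag{3}
$$

where $B_\ell=x_\ell\cdot\nabla_\ell+D_\ell/2$. On a state of $n$ pairs,

$$K^0_\ell=n+D_\ell/4,\qquad K^+_\ell|n\rangle=\sqrt{(n+1)(n+D_\ell/2)}\,|n+1\rangle .$$

We write $N_\ell=K^0_\ell-D_\ell/4$ and $K^x_\ell=(K^+_\ell+K^-_\ell)/2$. Omitting the index means summing over all levels, and the index $\perp$ means summing over $\ell\ge1$.

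At late times the field lies near $r\equiv\sqrt y=R\equiv\sqrt{t/g}$. Use $r,x_1,\dots,x_L$ as coordinates and extract a factor $r^{-(D_0-1)/2}$ from the wave function. Up to a c-number, (2) becomes

$$
-\tfrac12\partial_r^2+\frac g4(r^2-R^2)^2+\frac{(D_0-1)(D_0-3)}{8r^2}
+\sum_{\ell\ge1}\tfrac12\left(-\Delta_\ell+\varepsilon_\ell y_\ell\right)
-\frac1r\Big(\partial_r-\frac{D_0-1}{2r}\Big)B_\perp ,
\tag{4}
$$

with measure $(1-y_\perp/r^2)^{D_0/2-1}dr\,dx_\perp$.

The harmonic part describes a $\sigma$ oscillator of frequency $\sqrt{2t}$ and pions of frequencies $\sqrt{\varepsilon_\ell}$. Let $|\alpha;t\rangle$, with $\alpha=(m,n_1,\dots,n_L)$, be its state with $m$ quanta of $\sigma$ and $n_\ell$ pairs in level $\ell$. We cut this state off smoothly outside $|r-R|<R/2$, $y_\perp<R^2/16$, which changes it by an exponentially small amount. Appendix A shows that

$$
P(\alpha)=\lim_{t\to\infty}|\langle\alpha;t|\Psi(t)\rangle|^2
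\tag{5}
$$

exists. These are the probabilities we want.

## 3. Exact Quantum Evolution of the DCC

We first solve a finite system and then recover (2) as its limit. The notation is

$$
\kappa=2\pi g,\qquad Q=e^{-\kappa},\qquad (a;Q)_n=\prod_{j=0}^{n-1}(1-aQ^j).
$$

Introduce an auxiliary boson $b$ and consider

$$
H_M(\tau)=\tau\,b^\dagger b+\sum_\ell e_\ell K^0_\ell-\sqrt g\sum_\ell X_\ell,
\qquad X_\ell=bK^+_\ell+b^\dagger K^-_\ell ,
\tag{6}
$$

with $0=e_0<e_1<\dots<e_L$. We work in the finite dimensional sector $b^\dagger b+N=M$ and start from $b^\dagger b=M$ at $\tau=-\infty$. This is the model of [10], with arbitrary $D_\ell$.

**The probabilities do not depend on the spacings.** The argument is that of [10, 13]. Define

$$
F_\ell=(e_\ell-\tau)K^0_\ell-\sqrt g\,X_\ell
-g\sum_{j\ne\ell}\frac{2K^0_\ell K^0_j-K^+_\ell K^-_j-K^-_\ell K^+_j}{e_\ell-e_j}.
\tag{7}
$$

In $[H_M,F_\ell]$ the terms of order $\sqrt g$ cancel. The commutators $g[X_j,X_\ell]=g(K^+_jK^-_\ell-K^+_\ell K^-_j)$ cancel against the commutator of $\sum e_jK_j^0$ with the last term, and that term commutes with $\sum X_j$. Hence $[H_M,F_\ell]=0$. Also $\partial_\tau F_\ell=-\partial H_M/\partial e_\ell$. The propagator therefore obeys

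$$
\partial_{e_\ell}U(\tau_2,\tau_1)=iF_\ell(\tau_2)U-iUF_\ell(\tau_1).
$$

Now $F_\ell$ is $-\tau K^0_\ell$ plus a bounded operator whose off-diagonal elements all change $n_\ell$. An integration by parts shows that its flow in $e_\ell$ is diagonal up to $O(1/\tau)$. The transition probabilities thus depend only on the order of the $e_\ell$.

We may then separate the levels widely, so that the crossings at $\tau=e_\ell$ occur independently [10, 13]. Let $\Lambda_D(m'|m)$ be the probability that $m$ bosons become $m'$ on crossing one empty level of dimension $D$. The final occupations fix every intermediate boson number, so there is no interference. The probability of ending with $m$ bosons and $n_\ell$ pairs is

$$
P_M(\alpha)=\prod_{\ell=0}^L\Lambda_{D_\ell}(m_\ell|m_{\ell-1}),
\qquad m_{-1}=M,\quad m_\ell=m+\sum_{j>\ell}n_j .
\tag{8}
$$

**One crossing.** For $D=2$ the answer is published [10]:

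$$
\Lambda_2(m-j|m)=Q^{m-j}\,(Q^{m-j+1};Q)_j .
\tag{9}
$$

To reach every $D$, let two levels merge. (A similar device, due to C. Sun, is described in [12].) The final distribution of $b^\dagger b$ is continuous as $e_1\to e_0$, because it changes by only $O(1/\tau)$ after time $\tau$, uniformly in the spacing. At $e_1=e_0$ the two levels form one level of dimension $D+D'$. As triangular matrices, therefore,

$$\Lambda_{D+D'}=\Lambda_{D'}\Lambda_D .$$

In particular $\Lambda_1^2=\Lambda_2$. A triangular matrix with positive diagonal has only one triangular square root with nonnegative diagonal. So (9) determines $\Lambda_1$, and hence every $\Lambda_D=\Lambda_1^D$. The solution is

$$
\Lambda_D(m-j|m)=\frac{(Q;Q)_m}{(Q;Q)_j\,(Q;Q)_{m-j}}\;a^{m-j}(a;Q)_j,
\qquad a=Q^{D/2}.
\tag{10}
$$

Indeed, (10) reduces to (9) at $a=Q$. It obeys the composition law by the q-Vandermonde identity [14],

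$$
\sum_i\frac{(Q;Q)_j}{(Q;Q)_i(Q;Q)_{j-i}}\,a^{j-i}(a;Q)_i(a';Q)_{j-i}=(aa';Q)_j .
$$

**The limit.** Set

$$
\nu=(gM)^{1/6},\qquad \varpi=2\nu^2,\qquad \tau=-2\nu^3+t/\nu,\qquad e_\ell=\varepsilon_\ell/\nu ,
\tag{11}
$$

and eliminate $b$ through $b^\dagger b=M-N$. At fixed $t$, expanding $\sqrt{M-N}$ and using (3) gives $H_M/\nu\to H(t)$ up to a c-number.

This alone is not enough. The two models differ completely at early and late times, and the limits $M\to\infty$ and $|t|\to\infty$ must be exchanged. Appendix B shows that neither model makes transitions in those regions, and that their states match at the boundaries. Thus, for every fixed $\alpha$,

$$
P(\alpha)=\lim_{M\to\infty}P_M(\alpha).
\tag{12}
$$

Define $a_\ell=Q^{D_\ell/2}$, $s_\ell=\tfrac12(D_0+\dots+D_{\ell-1})$ and $z_\ell=Q^{s_\ell}$. Inserting (10) in (8), the factors $(Q;Q)_{m_\ell}$ cancel in pairs and leave

$$
P_M=\frac{(Q;Q)_M\,(a_0;Q)_{n_0}}{(Q;Q)_{n_0}}\;\frac{z_{L+1}^m}{(Q;Q)_m}\prod_{\ell\ge1}z_\ell^{n_\ell}\frac{(a_\ell;Q)_{n_\ell}}{(Q;Q)_{n_\ell}} .
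$$

Since $n_0=M-m_0\to\infty$, the first factor tends to $(z_1;Q)_\infty$. Distributing this factor over the levels gives our main result.

> For every $g>0$, all positive integers $D_\ell$ and all $0=\varepsilon_0<\dots<\varepsilon_L$, the ground state of (2) evolves into a state in which $m,n_1,\dots,n_L$ are independent, with distributions
>
> $$
> p_\sigma(m)=(z_{L+1};Q)_\infty\frac{z_{L+1}^m}{(Q;Q)_m},\qquad
> p_\ell(n)=\frac{(z_\ell;Q)_\infty}{(z_{\ell+1};Q)_\infty}\;z_\ell^{\,n}\,\frac{(Q^{D_\ell/2};Q)_n}{(Q;Q)_n}.
> \tag{13}
> $$

Each factor sums to one by the q-binomial theorem [14],

$$\sum_n z^n\frac{(a;Q)_n}{(Q;Q)_n}=\frac{(az;Q)_\infty}{(z;Q)_\infty}.$$

No probability is therefore missing from the states $|\alpha;t\rangle$, a fact we did not have to assume.

The answer depends only on $Q=\exp(-2\pi/uV)$ and on the counting of modes. It is independent of $\lambda$ and of the value of $m_\pi>0$. The distribution in a given shell is also independent of the cutoff.

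## 4. The Pion State and Squeezed States

The pions of shell $\ell$ occupy the states $(K^+_\ell)^n|0\rangle$, now with $\varpi=\sqrt{\varepsilon_\ell}$. These are isoscalars, so the charge vanishes in every event.

The isoscalar squeezed state $\exp(\zeta K^+_\ell)|0\rangle$ is built from the same states. Its probabilities are proportional to

$$|\zeta|^{2n}\prod_{j<n}\frac{j+D_\ell/2}{j+1}.$$

Equation (13) replaces $|\zeta|^2$ by $z_\ell$, and each number $x$ in this product by $(1-Q^x)/(1-Q)$. Comparing $p_\ell(n+1)/p_\ell(n)$ at large $n$ shows that the two distributions agree only for $D_\ell=2$. No pion shell is exactly squeezed.

The generating function is

$$
\langle x^{n_\ell}\rangle=\frac{(z_\ell;Q)_\infty\,(xz_{\ell+1};Q)_\infty}{(xz_\ell;Q)_\infty\,(z_{\ell+1};Q)_\infty}.
\tag{14}
$$

With $\varphi(s)=1/(e^{\kappa s}-1)$ it gives

$$\langle n_\ell\rangle=\sum_{j\ge0}\left[\varphi(s_\ell+j)-\varphi(s_{\ell+1}+j)\right].$$

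The variance is the same sum with $\varphi(1+\varphi)$ in place of $\varphi$.

**Fixed momentum.** As $V\to\infty$ at fixed $k>0$, counting modes gives $\kappa s_\ell\to k^3/2\pi u$, while $\kappa D_\ell\to0$. The deformation disappears and we recover the squeezed state of [2]. Its squeezing parameter is now determined:

$$
\sinh^2r(k)=\frac1{\exp(k^3/2\pi u)-1}.
\tag{15}
$$

A Bose–Einstein profile in the mode index was found semiclassically in [8].

**The softest shells.** At fixed $\ell$ the deformation survives. Equation (14) gives $\langle Q^{jn_\ell}\rangle=(z_\ell;Q)_j/(z_{\ell+1};Q)_j$. As $\kappa\to0$ these become the moments of a Beta distribution, so

$$
Q^{n_\ell}\longrightarrow\mathrm{Beta}(s_\ell,D_\ell/2).
\tag{16}
$$

Squeezing would instead make $n_\ell$ Gamma distributed. For the massive $k=0$ pions the ratio of the variance to the squared mean is $(1+\pi^2/3)/(1+2\ln2)^2\approx0.75$, against $2/3$ for a squeezed state.

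**The total multiplicity.** The product of the functions (14) telescopes. For $m_\pi>0$, with the cutoff removed, the probability of $N_\pi=2n$ pions is

$$
P(N_\pi=2n)=(Q^{1/2};Q)_\infty\,\frac{Q^{n/2}}{(Q;Q)_n}.
\tag{17}
$$

With a cutoff, (17) is the distribution of $m+\sum n_\ell$. For small $\kappa$,

$$
\langle N_\pi\rangle\simeq\frac2\kappa\Big(\ln\frac4\kappa+\gamma_E\Big),\qquad
\Delta N_\pi\simeq\frac{\sqrt2\,\pi}{\kappa},
\tag{18}
$$

where $\gamma_E$ is Euler's constant. The relative fluctuation thus vanishes as $1/\ln(uV)$. For the single mode squeezed states of [2] it is of order one.

**A check.** The classical connection formulas [8] apply for $D_\ell=1$, with $\hbar=g/2$ in the normalization used there. For small initial amplitudes $A_j$ and phases $\Phi_j$ they reduce to

$$Q^{n_\ell}=S_{\ell-1}/S_\ell,\qquad S_\ell=\sum_{j\le\ell}A_j^2\sin^2\Phi_j .$$

In the vacuum Wigner distribution the $A_j\sin\Phi_j$ are independent Gaussians of equal variance. The ratios are then independent Beta variables, in agreement with (16).

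The phase average of [8] holds the $A_j$ fixed and gives $1/12$ for the variance of the total action $2\hbar(m+\sum n_\ell)$. The exact value tends to $1/8$ as $\hbar\to0$. The difference, $1/24$, is the contribution of the fluctuating initial amplitude.

## 5. Domains of DCC

Write $K^+_\ell$ as the sum of its neutral and charged parts and expand $(K^+_\ell)^n$. A shell of $d$ momenta holding $n$ pairs then contains $j$ neutral pairs with probability

$$
\binom nj\frac{(d/2)_j\,(d)_{n-j}}{(3d/2)_n},
\tag{19}
$$

where $(x)_j$ is the rising factorial. Equations (13) and (19) give the joint distribution of the neutral and charged counts in all shells. For $k=0$ we have $d=1$, and (19) is the Horn–Silver distribution [15], which tends to $1/(2\sqrt f)$.

Now let $f$ be the neutral fraction of all the pions, with $m_\pi>0$ and the cutoff removed. As $\kappa\to0$,

$$
\Big(f-\frac13\Big)\ln\frac1\kappa\;\longrightarrow\;\sum_{\ell\ge1}\Big(f_\ell-\frac13\Big)\ln\frac1{Y_\ell}
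\tag{20}
$$

in distribution. Here $f_\ell\sim\mathrm{Beta}(d_\ell/2,d_\ell)$ and $Y_\ell\sim\mathrm{Beta}(s_\ell,3d_\ell/2)$ are all independent.

To see this, write $f-\tfrac13=2\sum_\ell(j_\ell-n_\ell/3)/N_\pi$. By (18), $\kappa N_\pi/[2\ln(1/\kappa)]\to1$ in probability. By (16) and (19), each $\kappa(j_\ell-n_\ell/3)$ converges to the corresponding term of (20).

It remains to bound the tail of the sum. Its terms are independent and have mean zero. With $\delta=3d_\ell/2$,

$$\langle(j_\ell-n_\ell/3)^2\rangle=\frac29\,\frac{\langle n_\ell(n_\ell+\delta)\rangle}{\delta+1}.$$

The sums following (14) give $\langle n_\ell\rangle\le\lceil\delta\rceil\varphi$ and $\mathrm{Var}\,n_\ell\le\lceil\delta\rceil\varphi(1+\varphi)$, where $\varphi=\varphi(s_\ell)$. Since $\kappa^2\varphi(1+\varphi)\le s_\ell^{-2}$, the $\ell$-th term has variance $O(d_\ell/s_\ell^2)$, uniformly in $\kappa$. This is summable in a cubic box, where $s_{\ell+1}/s_\ell$ is bounded, and (20) follows.

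Independent domains of fixed size, as considered in [2], give a width proportional to $V^{-1/2}$. Here the width falls only as $1/\ln(uV)$, as if the number of domains grew like $\ln^2(uV)$. The reason is that each of the softest shells holds a number of pions proportional to $V$.

## 6. Summary and Conclusions

We have obtained the pion counting statistics of the annealed, spatially averaged sigma model without a Gaussian, large-$N$ or semiclassical approximation. The squeezed state of [2] is the large volume limit of the solution at fixed momentum, with squeezing given by (15). It fails in the softest modes, which control the fluctuations of both the multiplicity and the neutral fraction.

The result has definite limits. The spatial average omits collisions that transfer momentum. We have assumed a vacuum initial state, linear cooling and quadratic symmetry breaking, and we have not computed the phases of the final amplitudes. The limit $t\to\infty$ is taken before $V\to\infty$. The cooling must therefore continue until the $\sigma$ mass exceeds the two-pion threshold of the modes considered, and until their fluctuations are small compared with the condensate. A real collision may stop earlier, and the solution is then a benchmark for approximate methods rather than a prediction.

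## Appendix A: Adiabatic States

Constants below may depend on $g$, $D_\ell$, $\varepsilon_\ell$ and $\alpha$, but not on time or $M$. The sign $\asymp$ means "of the same order".

**Lemma.** Work in a moving Fock basis $|m,n_1,\dots,n_L\rangle$. Suppose that the Hamiltonian, including the motion of the basis, is $H_0+W_1+W_2$ plus a c-number, with $H_0=\Omega m+\sum\varrho_\ell n_\ell$. Assume the following.

1. $W_1$ and $W_2$ change $m$ by a bounded amount, and change at most one $n_\ell$, by one unit. $W_1$ always changes $m$.
2. On any fixed finite set of states their matrix elements are $O(w)$ and $O(\beta)$ respectively, with $w^2/\Omega=O(\beta)$.
3. The $\varrho_\ell$ and their differences have a common order $\varrho\ll\Omega$.
4. A time derivative multiplies each of these bounds by $O(\beta)$.
5. The number $\eta=w/\Omega+\beta/\varrho$ is small.

Then an exact solution follows $|\alpha\rangle$, up to a phase, with error $O(\sup\eta+\int\beta\eta\,dt)$.

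*Proof.* Let $\Pi$ project on states with the same $m$ as $\alpha$. Let $\mathcal G=(E_\alpha-H_0)^{-1}$ on the complement of $|\alpha\rangle$, with $\mathcal G|\alpha\rangle=0$. Define

$$
\chi_1=\mathcal GW_1|\alpha\rangle,\qquad h=W_1\chi_1+W_2|\alpha\rangle,\qquad
\chi_2=\mathcal Gh,\qquad \chi_3=\mathcal GW_1\Pi\chi_2 .
$$

The denominators that occur are of order $\Omega$ when $m$ changes. Otherwise they are $\pm\varrho_\ell$, $\pm2\varrho_\ell$ or $\pm\varrho_\ell\pm\varrho_j$ with $j\neq\ell$, and so of order $\varrho$. Hence $\chi_1=O(w/\Omega)$, $\chi_2=O(\beta/\varrho)$ and $\chi_3=O(w\beta/\Omega\varrho)$.

Put $\chi=\chi_1+\chi_2+\chi_3$, $\psi=|\alpha\rangle+\chi$ and $E=E_\alpha+\langle\alpha|h\rangle$. Direct substitution gives

$$
(E-H_0-W_1-W_2)\psi=(\langle\alpha|h\rangle-W_2)\chi-W_1(1-\Pi)\chi_2-W_1\chi_3 .
$$

The right side is $O(\beta\eta)$, and so is $\partial_t\psi$. Self-adjointness of the Hamiltonian gives $\partial_t\ln\|\psi\|=-\mathrm{Im}\,E+O(\beta\eta)$. Therefore $e^{-i\int\mathrm{Re}E}\,\psi/\|\psi\|$ solves the Schrödinger equation up to $O(\beta\eta)$. Duhamel's formula and unitarity finish the proof. ∎

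We use two extensions that have the same proof. First, the physical norm need only agree with the Fock norm on the vectors used, up to a common factor and a relative error $o(1)$. Second, for the vacuum of oscillators with gap $\varrho$, and with $W_1=0$, $W_2$ may be any polynomial, because all denominators are then at least of order $\varrho$.

**Application to (2).** As $t\to-\infty$, use oscillators of frequencies $\sqrt{\varepsilon_\ell-t}$. The quartic term and the motion of the basis give $\beta=1/|t|$, while $\varrho\asymp|t|^{1/2}$. Thus $\Psi(t)$ exists, and equals the oscillator vacuum up to a phase and $O(|t|^{-3/2})$.

As $t\to+\infty$, expand (4) in $r-R=O(t^{-1/4})$, with $\Omega=\sqrt{2t}$ and $\varrho_\ell=2\sqrt{\varepsilon_\ell}$.

- The cubic term, the motion of $R$ and $R^{-1}\partial_rB_\perp$ form $W_1$, with $w=t^{-1/4}$.
- The next terms, including the change of $\Omega$, form $W_2$, with $\beta=1/t$.
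- The remainder is $O(t^{-7/4})$ on the states used, and the cutoff errors are exponentially small.

Hence $\eta\asymp t^{-3/4}$, and all errors are integrable. An exact solution approaches $|\alpha;t\rangle$, up to a phase, with error $O(t^{-3/4})$. This proves that (5) exists.

## Appendix B: The Limit $M\to\infty$

Take $T=M^\theta$, where $\theta>0$ is fixed and small enough that the fixed powers $T^C$ below are $o(\nu)$. "Negligible" means smaller than every inverse power of $M$.

For $|\tau|>M^{10}$ the lemma applies in the bare basis, with $\Omega\asymp|\tau|$, $w=M$, $\beta=M^2/|\tau|$ and $\varrho\asymp1/\nu$. The error tends to zero. We therefore need only consider $|\tau|\le M^{10}$.

### B.1 Central times, $|t|\le T$

Up to a c-number,

$$
H_M=-\tau K^0+\sum e_\ell K^0_\ell-\sqrt g\left[K^+\sqrt{(M-N)_+}+\text{h.c.}\right].
\tag{B1}
$$

The positive part extends $H_M$ to the whole Hilbert space of (2), leaving $N\le M$ invariant. For all $N\ge0$,

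$$\sqrt{(M-N)_+}=\sqrt M-\frac N{2\sqrt M}+O(N^2M^{-3/2}).$$

Equations (3) and (11) give

$$
2\nu^3(K^0-K^x)=-\tfrac\nu2\Delta,\qquad
\frac{\varepsilon_\ell-t}\nu K^0_\ell\simeq\tfrac\nu2(\varepsilon_\ell-t)y_\ell,\qquad
\frac{g}{2\nu^3}(K^+N+NK^-)\simeq\frac{\nu g}4y^2 .
$$

Hence $H_M/\nu-H$, less a c-number, is bounded by $\nu^{-2}$ times a fixed power of $\mathcal N=H(t)+C(1+t^2)$. The constant is chosen so that $\mathcal N$ dominates $-\Delta+y^2+t^2+1$.

The derivative $\dot{\mathcal N}=-y/2+2Ct$ has the order of $\mathcal N^{1/2}$. In the usual calculus for anharmonic oscillators [16], $\mathcal N^s\dot{\mathcal N}\mathcal N^{-s-1/2}$ is bounded uniformly in $t$. For solutions of (2) this gives

$$\Big|\frac d{dt}\langle\mathcal N^{j}\rangle\Big|\le C_j\langle\mathcal N^j\rangle^{1-1/(2j)}.$$

The solution that starts from the oscillator vacuum at $-T$ thus has $\langle\mathcal N^j\rangle=O(T^{2j})$ throughout. By Duhamel's formula, the two evolutions of this state differ at $t=T$ by a phase and $O(T^C\nu^{-2})$.

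### B.2 Early times, $t\le-T$

The quadratic part of (B1) is $\sum_\ell[(e_\ell-\tau)K^0_\ell-2\nu^3K^x_\ell]$. Its gaps are of order $\varrho=\sqrt{\tau^2-4\nu^6}$. In its eigenbasis the matrix elements of the $K$'s are $O(|\tau|/\varrho)$, which is at most $O(M^{1/3})$.

Expand the square root to order 20. The remainder then contributes $o(1)$ over the whole interval. The nonquadratic terms, the motion of the basis and the logarithmic time derivatives are all $O(\beta)$, with $\beta=\tau^2/(\varrho^2\sqrt M)$.

Since $\varrho\asymp\nu\sqrt T$ at $t=-T$, we find

$$
\sup\frac\beta\varrho+\int\frac{\beta^2}\varrho\,d\tau=O(T^{-3/2}+M^{-1}\ln M).
$$

The system therefore follows the quadratic ground state. At $\tau=-M^{10}$ this is the bare vacuum, and at $t=-T$ it is the oscillator vacuum of Appendix A, both up to $o(1)$.

### B.3 Late times, $t\ge T$

Here we keep $b$ and eliminate $n_0=M-b^\dagger b-N_\perp$. Rescale $|n_0\rangle$ by $c(n_0)=[n_0!/(D_0/2)_{n_0}]^{1/2}$. On the rescaled states, $K_0^-$ has coefficient $n_0$ and $K^+_0$ has coefficient $n_0+D_0/2$, so $H_M$ becomes a polynomial.

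Put $b=(q+ip)/\sqrt2$, $\mu=\sqrt{2g}$ and $M'=M+D/4+1/2$. Up to a c-number, the polynomial is

$$
\frac\tau2(q^2+p^2)+\frac\mu2(q^3+pqp)-\mu M'q
+\sum_{\ell\ge1}\left[e_\ell K^0_\ell+\mu q(K^0_\ell-K^x_\ell)\right]
+\frac{i\mu}2\,p\Big(B_\perp+1-\frac{D_0}2\Big).
\tag{B2}
$$

Write $q=q_0+\xi$, where $q_0>0$ solves $\tau q_0+\tfrac32\mu q_0^2=\mu M'$. Let $J=M'-q_0^2/2$, which is the classical value of $n_0$. It increases from $J\simeq\nu^2T/2g\asymp TM^{1/3}$ towards $M'$.

The quadratic part in $\xi$ and $p$ is $\tfrac12(A_pp^2+A_q\xi^2)$, with

$$
A_p=\frac{\mu J}{q_0},\qquad A_q=\frac{\mu(M'+\frac32q_0^2)}{q_0},\qquad \frac{dq_0}{d\tau}=-\frac{q_0}{A_q}.
$$

We diagonalize it together with the pion terms at $q=q_0$. The gaps are

$$
\Omega\asymp\frac{\sqrt{JM}}{q_0},\qquad \varrho_\ell=\sqrt{e_\ell(e_\ell+2\mu q_0)} .
$$

The $\varrho_\ell$ and their differences have a common order, and $\varrho/\Omega=O(T^{-1/2})$.

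In this basis $p=O((M/J)^{1/4})$ and $\xi=O((J/M)^{1/4})$. The operators $B_\ell$ and $K^0_\ell-K^x_\ell$ are $O(1)$. The remaining terms of (B2), and the drift $\dot q_0p$, are odd in $(\xi,p)$. They form $W_1$, with $w=(M/J)^{1/4}$.

The changing widths form $W_2$. Its size, the logarithmic derivatives of the parameters, and $w^2/\Omega$ are all $O(\beta)$ with $\beta=q_0/J$. Finally,

$$
\eta=O\Big(\frac{M^{1/4}}{J^{3/4}}+\frac{M^{1/3}}J\Big)=O(T^{-3/4}),
\qquad
\int\beta\,d\tau\asymp\int\frac{M\,|dq_0|}{Jq_0}=O(\ln M).
$$

Before applying the lemma we must check the norm and the constraint $n_0\ge0$. We have

$$n_0-J=-q_0\xi-\tfrac12(\xi^2+p^2)-N_\perp+O(1),\qquad N_\perp=O(M^{1/3}).$$

On the states used, $(n_0-J)/J$ is therefore $O(T^{-3/4})$, and the same holds in every moment. The part of any such state with $|n_0-J|>JT^{-1/2}$ is negligible. Projecting on $n_0\ge0$ thus makes a negligible error. Since $c(n)\asymp(1+n)^{1/2-D_0/4}$, the physical norm is $c(J)(1+o(1))$ times the Fock norm.

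The lemma now gives an error $O(T^{-3/4}\ln M)$, which tends to zero. At $\tau=M^{10}$ we have $q_0\asymp M^{-9}$, and the moving basis agrees with the bare one up to $o(1)$.

### B.4 Matching at $t=T$

It remains to identify the state labelled $\alpha$ in B.3 with $|\alpha;T\rangle$. Let $S$ raise $n_0$ by one with unit coefficient. In the original variables, the operators $b$, $K^-_\ell$ and $K^+_\ell$ of B.3 act as $S\sqrt{M-N}$, $K^-_\ell S$ and $K^+_\ell S^\dagger$. Moreover

$$S=[N_0(N_0-1+D_0/2)]^{-1/2}K^+_0 .$$

On $|\alpha;T\rangle$ we have $r-R=O(T^{-1/4})$ and $\partial_r=O(T^{1/4})$, while $x_\ell$ and $\nabla_\ell$ are $O(1)$ for $\ell\ge1$. The ratio $(N_0-J)/J$ is again $O(T^{-3/4})$ in every moment. We may therefore expand the square root to high order and use (3):

$$
S=1+\frac{2}{\varpi y_0}(1-B_0)+O\Big(\frac{T^C}{\varpi^2}\Big)
=1-\frac{2}{\varpi R}\,\partial_r+O\Big(\frac1{\varpi T}\Big).
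$$

It follows that $2-S-S^\dagger=(S-1)^\dagger(S-1)=O(T^{-1/2}\varpi^{-2})$.

At $t=T$ we also have $A_p\simeq T/2\nu$, $A_q\simeq4\nu^3$, and

$$q_0=\sqrt{2M}-\frac{\varpi R^2}{4\sqrt{2M}}+O(T^C\nu^{-3}).$$

Substitution gives

$$
\xi=-\nu^{-1}\left[\sqrt{T/2}\,(r-R)+O(T^{-1/2})\right],\qquad
p=\nu\left[i\sqrt{2/T}\,\partial_r+O(T^{-1})\right].
$$

The oscillator Hamiltonians of B.3, divided by $\nu$, therefore act on $|\alpha;T\rangle$ as

$$
-\tfrac12\partial_r^2+T(r-R)^2\qquad\text{and}\qquad \tfrac12(-\Delta_\ell+\varepsilon_\ell y_\ell),
$$

up to $O(T^{-1/4})$. These are the oscillators of (4).

So $|\alpha;T\rangle$ is, up to $o(1)$, a joint eigenvector of the number operators of B.3 with eigenvalues $\alpha$. Their joint spectrum consists of integer points and is simple. The two states therefore agree up to a phase and $o(1)$.

Combining B.1–B.4 with Appendix A gives

$$P_M(\alpha)=|\langle\alpha;T|\Psi(T)\rangle|^2+o(1),$$

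which proves (12).
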